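\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\I{{\mathcal I}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\PP{{\mathcal P}}
\def\ind{{\mathbf 1}}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title{Large Orders of the Weak Coupling Expansion
for Self-Repelling Random Walk in $\Z^d$ with $d\ge 5$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the free energy of the continuous-time weakly self-avoiding walk in dimension $d\ge5$ in powers of the repulsion $g$. The $k$-th coefficient has size $k!\,(4/\I^2+o(1))^k$, where $\I$ is the upper tail large deviation constant of the self-intersection local times. This proves the growth rate predicted by Lipatov's method in a critical, massless model. We also show that the divergent series determines the free energy to an accuracy $\exp(-(\I^2+o(1))/4g)$.
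\end{abstract}

{\em Running head}: Large orders for polymers in $d\ge 5$.

\section{Introduction.}\label{sec-intro}

Let $\{X_t,\,t\ge0\}$ be the simple random walk on $\Z^d$, $d\ge5$, which starts at the origin and jumps at rate one. Its generator is $\Delta$, and its Green's function is $G_d$. With $|x|$ the Euclidean norm and $\bra{x}=1+|x|$, the function $G_d(x)$ is comparable to $\bra{x}^{2-d}$, so that $G_d\in l^2$. Also, $G_d(0)\ge1$. The local times and the self-intersection local times are
\[
l_T(x)=\int_0^T\ind\{X_t=x\}\,dt,\qquad
\|l_T\|_2^2=2\iint_{0<s<t<T}\ind\{X_s=X_t\}\,ds\,dt .
\]

Weighting the paths by $\exp(-g\|l_T\|_2^2)$, with $g>0$, gives the weakly self-avoiding walk, or lattice Edwards model. Its free energy, the logarithm of its connective constant, exists by subadditivity:
\begin{equation}\label{def-F}
F(g)=\lim_{T\to\infty}\frac1T\log E\big[e^{-g\|l_T\|_2^2}\big]
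=\inf_{T>0}\frac1T\log E\big[e^{-g\|l_T\|_2^2}\big].
\end{equation}
By Jensen's inequality, $-2gG_d(0)\le F(g)\le0$. For small $g>0$, such a polymer behaves like a free walk. This goes back to Brydges and Spencer \cite{BS}, and we refer to Brydges, Helmuth and Holmes \cite{BHH} for continuous time. For $g<0$, the limit in \eqref{def-F} is infinite, because the walk may stay on one site. Our subject is the singularity of $F$ at $g=0$, where the two behaviours meet.

The attractive side is described by large deviations. For a discrete-time walk in $d\ge5$, Asselah \cite{A} proved that an excess $n\xi$ of self-intersections has probability $\exp(-(\I(2)+o(1))\sqrt{n\xi})$. He showed that it is produced on finitely many sites, and identified $\I(2)$ with a constant of Chen and M\"orters \cite{CM}. In continuous time, the corresponding constant is a discrete Sobolev constant (see Castell \cite{Ca} and Laurent \cite{La}). It is given by
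\begin{equation}\label{def-I}
\frac1\I=\sup\big\{\bra{v,G_d*v}:\ v\ge0,\ \|v\|_{4/3}=1\big\},
\end{equation}
and $G_d(0)\le1/\I\le\|G_d\|_2$ by Young's inequality. It has the same characterization as $\I(2)$ has in \cite{A}, as we recall in the Appendix:
\begin{equation}\label{tail}
\lim_{\Lambda\nearrow\Z^d}\ \lim_{x\to\infty}\frac1{\sqrt x}
\log P\big(\|\ind_\Lambda l_\infty\|_2^2\ge x\big)=-\I .
\end{equation}

Under an attraction of strength $g$, a condensate with $x$ self-intersections gains $gx$ and costs $\I\sqrt x$. The free walk is thus separated from collapse by a barrier of height $\max_x(\I\sqrt x-gx)=\I^2/4g$. The heuristic method of Lipatov \cite{Li}, developed by Br\'ezin, Le Guillou and Zinn-Justin \cite{BLZ}, predicts that this barrier governs the perturbation series on the {\it repulsive} side. The coefficients should grow like $k!\,(4/\I^2)^k$. Estimates of this kind underlie the resummations by which critical quantities are computed in physics.

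The predicted growth rate has been proved for {\it massive} $\varphi^4$ models: on the lattice by Spencer \cite{Sp}, in the continuum in dimension 2 by Breen \cite{Br}, and in dimension 3 by Magnen and Rivasseau \cite{MR}. In dimension 4, David, Feldman and Rivasseau \cite{DFR} proved the expected upper bound.

Less is known without a mass. Feldman, Magnen, Rivasseau and S\'en\'eor \cite{FMRS} proved Borel summability of infrared $\varphi^4_4$. Graham \cite{Gr} proved factorial bounds for the $1/d$ expansion of the connective constant. Neither result identifies a growth rate, and we know of no earlier proof of the rate at a critical point. The quantity $F(g)$ is itself a critical point, that of the two-point function. Its Feynman diagrams are therefore built from a propagator which is not summable. They are finite only after subtractions, and the subtractions destroy the positivity on which lower bounds rest.

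Our main result is the following.

\begin{theorem}\label{th-main}
Let $d\ge5$, and set $A_*=4/\I^2$. There are real numbers $\{a_k,\,k\ge1\}$, positive for large $k$, such that
\begin{equation}\label{main-1}
\lim_{k\to\infty}\Big(\frac{a_k}{k!}\Big)^{1/k}=A_* .
\end{equation}
Moreover, for every $A>A_*$ there are $C,g_0>0$ such that, for $0<g\le g_0$ and all $N\ge1$, the remainder $E_N(g)=F(g)-\sum_{k=1}^{N-1}a_k(-g)^k$ satisfies
\begin{equation}\label{main-2}
|E_N(g)|\le C\,A^N N!\,g^N .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{main-2}, the $(-1)^ka_k$ are the coefficients of the asymptotic expansion of $F$ at $0$. By \eqref{main-1}, this expansion diverges, and its Borel transform has radius of convergence exactly $\I^2/4$. In particular, $F$ has no analytic continuation to a neighbourhood of $0$, and the upper tail constant can be read off from the self-repelling polymer.
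\end{remark}

The barrier also gives the exact accuracy of perturbation theory.

\begin{corollary}\label{cor-main}
For $d\ge 5$,
\[
\lim_{g\downarrow0}\ g\log\ \inf_{N\ge1}\max\big(|E_N(g)|,|E_{N+1}(g)|\big)=-\frac{\I^2}4 ,
\]
and this rate is achieved by $N=\lfloor \I^2/4g\rfloor$.
\end{corollary}

We deduce \eqref{main-1} from a finer statement. Let $s_k$ be the sum of the connected chord diagrams of order $k$, defined in \eqref{def-Sigma} below. It is a sum of positive terms, with no subtraction.

\begin{proposition}\label{prop-main}
For $d\ge5$, we have $(s_k/k!)^{1/k}\to A_*$, and
\begin{equation}\label{a-s}
a_k=s_k\big(1+O(k^{-1/2})\big).
\end{equation}
\end{proposition}

The proofs have three main ingredients, and the paper is arranged around them.
\begin{itemize}
\item {\it Folding in $l^2$}. Upper bounds in large deviations are often obtained by projecting on a torus (see for instance \cite{Ca}), and this usually needs a killing rate. Our diagrams contain two disjoint spanning trees. We use them in Section~\ref{sec-diag} to periodize the {\it square} of $G_d$ instead. This is where $d\ge5$ is essential. Pairs of spanning trees have been used to bound diagrams in other settings, such as random band matrices \cite{YYY}.
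\item {\it Condensation}. In Section~\ref{sec-growth} we compute the growth of $s_k$. We then show that a typical diagram puts a positive fraction of its vertices on one site. This is the diagrammatic counterpart of the picture in \cite{A}. It gives $s_{k+1}\ge cks_k$, which makes the subtractions negligible.
\item {\it Skeleton inequalities}. These compare the polymer with its diagrams. They were introduced by Brydges, Fr\"ohlich and Sokal \cite{BFS}, and extended to all orders by Bovier and Felder \cite{BF}. Section~\ref{sec-skel} gives a short proof of the version we need.
\end{itemize}
Section~\ref{sec-ren} constructs the $a_k$, using a variant of a lemma of Bolthausen, van der Hofstad and Kozma \cite{BHK}. Section~\ref{sec-proof} completes the proofs. We rely on three outside results, each stated where it is used: the Nash-Williams--Tutte theorem, the infrared bound of \cite{BHH}, and the asymptotic expansion of $G_d$.

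We treat only continuous time, and we leave two questions open.
\begin{itemize}
\item Lipatov's method also predicts that $a_k\sim Ck^{-1/2}k!A_*^k$. We prove the exponential rate, but not the prefactor.
\item We prove \eqref{main-2} for real $g$ only, and this does not imply Borel summability.
\end{itemize}

\section{Preliminaries on Diagrams.}\label{sec-diag}

\subsection{Chords and Lines.}

A {\it chord} is a pair of distinct real numbers. In any family of chords, all endpoints are assumed distinct. Two chords {\it cross} if exactly one endpoint of the first lies between the endpoints of the second. A finite family is {\it connected} if it is connected for this relation. A {\it gap} of the family is an interval between two consecutive endpoints.

Suppose that a chord $c$ crosses no chord of a connected family $\Gamma$. The chords of $\Gamma$ enclosed by $c$ cannot cross the other ones, and therefore
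\begin{equation}\label{all-none}
c\text{ encloses either all the endpoints of }\Gamma\text{, or none.}
\end{equation}
A {\it diagram} of order $k$ is a partition $\pi$ of $\{1,\dots,2k\}$ into chords. We write $\C_k$ for the set of connected diagrams of order $k$.

\begin{lemma}\label{lem-conn}
A diagram is connected if and only if no non-empty proper interval of $\{1,\dots,2k\}$ is a union of chords.
\end{lemma}
\begin{proof}
The chords of such an interval cross no other chord. Conversely, suppose that $\pi$ is not connected, and take a component $\Gamma$ with the shortest span. If another chord had an endpoint in this span, it would lie in a gap of $\Gamma$ by \eqref{all-none}. Its whole component would then lie in that gap, and would have a shorter span. Thus the span of $\Gamma$ is a proper interval which is a union of chords.
\end{proof}

A {\it configuration} is a pair $(\pi,{\bf x})$, where $\pi\in\C_k$, and ${\bf x}\in(\Z^d)^{2k}$ satisfies $x_1=0$ and $x_i=x_j$ for all $\{i,j\}\in\pi$. Each chord thus sits at a site. For $1\le i<2k$, the {\it line} $i$ joins the points $i$ and $i+1$, and its displacement is $y_i=x_{i+1}-x_i$. For a function $f$ on $\Z^d$, we set
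\begin{equation}\label{def-Sigma}
\Sigma_k[f](z)=2^k\sum_{(\pi,{\bf x}):\,x_{2k}=z}\ \prod_{i=1}^{2k-1}f(y_i),
\qquad s_k=\|\Sigma_k[G_d]\|_1 .
\end{equation}
We call $2^k\prod_i G_d(y_i)$ the {\it weight} of the configuration. We also need the sum with one line erased. For $h\ge0$, let
\[
\sigma_k(h)=2^k\sum_{(\pi,{\bf x})}\ \sum_{e=1}^{2k-1}\ \prod_{i\ne e}h(y_i).
\]
For instance, $\Sigma_1[f]=2f(0)\delta_0$ and $\sigma_1=2$. Changing one line at a time gives
\begin{equation}\label{lip}
\|\Sigma_k[f]-\Sigma_k[f']\|_1\le\sigma_k(h)\,\|f-f'\|_\infty\qquad\text{if }|f|,|f'|\le h .
\end{equation}
Since $\bra{x_{2k}}\le2k\max_e\bra{y_e}$, we also have
\begin{equation}\label{moment}
\sum_z\bra{z}^{d-2}\,\Sigma_k[h](z)\le(2k)^{d-2}\,\sigma_k(h)\,\sup_y\bra{y}^{d-2}h(y).
\end{equation}

\subsection{Folding on a Torus.}

Let $\T_M=(\Z/M\Z)^d$. For $h\ge0$ in $l^2(\Z^d)$ and $x\in\T_M$, we define
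\[
h_M(x)=\Big(\sum_{y\equiv x\ ({\rm mod}\ M)}h(y)^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem-fold}
For $\pi\in\C_k$, any line $e$, and any $M\ge1$,
\[
\sum_{{\bf x}\in(\Z^d)^{2k}}\ \prod_{i\ne e}h(y_i)\le\sum_{{\bf x}\in\T_M^{2k}}\ \prod_{i\ne e}h_M(y_i),
\]
where both sums are restricted to $x_1=0$ and $x_i=x_j$ for $\{i,j\}\in\pi$. In particular, taking $M=1$, the left hand side is at most $\|h\|_2^{2k-2}$.
\end{lemma}
\begin{proof}
Form the multigraph whose vertices are the chords, and whose edges are the lines together with a closing line from $2k$ to $1$. Take a non-empty proper set of vertices. Its endpoints form a union of arcs of the cycle $\Z/2k\Z$. There are at least two arcs, since otherwise the arc or its complement would contradict Lemma~\ref{lem-conn}. Hence at least four edges leave the set.

It follows that a partition of the vertices into $r\ge2$ classes has at least $2r$ edges between classes. At least $2(r-1)$ of them remain after we delete $e$ and the closing line. The theorem of Nash-Williams and Tutte \cite{NW,Tu} states that a multigraph in which every partition has this property contains two edge-disjoint spanning trees. Call them $T_1$ and $T_2$.

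Now fix the residues of all the $x_i$ modulo $M$. On the lines outside the two trees, we use $h(y_i)\le h_M(y_i)$. By the Cauchy--Schwarz inequality, the sum over ${\bf x}$ of the remaining factors is at most
\[
\Big(\sum_{\bf x}\prod_{i\in T_1}h(y_i)^2\Big)^{1/2}\Big(\sum_{\bf x}\prod_{i\in T_2}h(y_i)^2\Big)^{1/2}
=\prod_{i\in T_1\cup T_2}h_M(y_i).
\]
Indeed, the displacements along a spanning tree determine ${\bf x}$, and they range freely over their residue classes. It remains to sum over the residues.
\end{proof}

\section{Growth of the Diagrams.}\label{sec-growth}

\subsection{Upper Bound.}

\begin{proposition}\label{prop-up}
For every $A>A_*$, there are $\theta,C>0$ such that $\sigma_k(h)\le CA^kk!$ for all $k\ge1$ and all even functions $h\ge0$ with $\|h-G_d\|_2\le\theta$.
\end{proposition}
\begin{proof}
Given $\theta$, choose $L$ with $\|G_d\ind_{|x|>L}\|_2\le\theta$. Then $h\le G_d\ind_{|x|\le L}+b$, where $b\ge0$ and $\|b\|_2\le2\theta$. By Minkowski's inequality, $h_M\le(G_d\ind_{|x|\le L})_M+b_M$. We claim that for $M>2dL$, and $v\ge0$ on $\T_M$,
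\begin{equation}\label{torus-sob}
\bra{v,h_M*v}\le\lambda\|v\|_{4/3}^2,\qquad\text{with}\quad\lambda=\frac1{\I\,(1-dL/M)}+2\theta .
\end{equation}
By Young's inequality, $b_M$ contributes at most $\|b_M\|_2=\|b\|_2$ to the constant. For the other term, identify $\T_M$ with a uniformly shifted cube of $\Z^d$. Two sites at distance at most $L$ on the torus keep their displacement with probability at least $1-dL/M$. Applying \eqref{def-I} in the cube and averaging over the shift proves \eqref{torus-sob}. We choose $\theta$, and then $L$ and $M$, so that $4\lambda^2<A$.

Let $\{\xi(x),\,x\in\T_M\}$ be independent standard Gaussian variables. By \eqref{torus-sob} and H\"older's inequality, the symmetric non-negative matrix $|\xi(x)|^{1/2}h_M(x-y)|\xi(y)|^{1/2}$ has norm at most $\lambda\|\xi\|_2$. Hence, for $m\ge1$,
\begin{equation}\label{strand}
\sum_{{\bf x}\in\T_M^m}\ \prod_{i=1}^m|\xi(x_i)|\prod_{i=1}^{m-1}h_M(y_i)\le\|\xi\|_1\,(\lambda\|\xi\|_2)^{m-1}.
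\end{equation}
We apply Lemma~\ref{lem-fold} to $\sigma_k(h)$, and then drop the conditions that $x_1=0$ and that $\pi$ is connected. By Wick's formula, the number of diagrams compatible with ${\bf x}$ is $E[\xi(x_1)\cdots\xi(x_{2k})]$. The erased line splits the sum over ${\bf x}$ into two sums of the form \eqref{strand}. Therefore
\[
\sigma_k(h)\le2^k\,2k\,M^d\,\lambda^{2k-2}\,E\big[\|\xi\|_2^{2k}\big].
\]
Finally, $E[\|\xi\|_2^{2k}]=\prod_{j=0}^{k-1}(M^d+2j)$ is at most $2^kk!$ times a polynomial in $k$.
\end{proof}

By \eqref{lip} with $f'=0$, we have $s_k\le G_d(0)\sigma_k(G_d)$. Thus $\limsup(s_k/k!)^{1/k}\le A_*$.

\subsection{Inserting a Chord.}

For a configuration of order $k$, let $Q({\bf x})$ be the number of pairs $i<j<2k$ with $x_i=x_j$.

\begin{lemma}\label{lem-insert}
We have $(k+1)s_{k+1}\ge2\sum_{(\pi,{\bf x})}Q({\bf x})\,{\rm weight}(\pi,{\bf x})$, where the sum runs over the configurations of order $k$. In particular, $s_{k+1}\ge\frac23s_k$ for $k\ge2$.
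\end{lemma}
\begin{proof}
Given such a pair, insert a new point just after $i$ and another just after $j$. Join them by a chord placed at $x_i$. This chord encloses $j$ but not $1$, so the new diagram is connected by \eqref{all-none}. The weight is multiplied by $2G_d(0)^2\ge2$. A configuration of order $k+1$ is obtained at most once for each of its chords. For the last assertion, note that $Q\ge k-1$.
\end{proof}

\subsection{Lower Bound.}

\begin{proposition}\label{prop-low}
We have $\liminf(s_k/k!)^{1/k}\ge A_*$.
\end{proposition}
\begin{proof}
Fix $0<\lambda<1/\I$. Choose a finite set $\Lambda$, and $v>0$ on $\Lambda$, with $\|v\|_{4/3}=1$ and $\bra{v,G_d*v}>\lambda$. Let $h=v^{2/3}$, so that $\|h\|_2=1$. Testing against $h$ shows that the positive matrix $h(x)^{1/2}G_d(x-y)h(y)^{1/2}$ has top eigenvalue larger than $\lambda$.

Let ${\bf n}=(n_z)_{z\in\Lambda}$ be non-negative integers with sum $m$. Let $W({\bf n})$ be the sum of $\prod_{i<m}G_d(w_{i+1}-w_i)$ over the words $w\in\Lambda^m$ in which each $z$ occurs $n_z$ times. We say that these words have {\it type} ${\bf n}$. By the Perron--Frobenius theorem, $\sum_{\bf n}W({\bf n})\prod_zh(z)^{n_z}$ is exponentially larger than $\lambda^m$ as $m\to\infty$. There are polynomially many types, and $\prod_zh(z)^{n_z}\le\prod_z(n_z/m)^{n_z/2}$ because relative entropy is non-negative. We can therefore fix $m$ and ${\bf n}$ such that
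\begin{equation}\label{type}
\gamma\,W({\bf n})\prod_z\Big(\frac{n_z}m\Big)^{n_z/2}\ge\lambda^m,
\qquad\text{where}\quad\gamma=1\wedge\min_{x,y\in\Lambda}G_d(x-y).
\end{equation}

Fix an integer $r\ge4$, and let $q$ be large. We form $r$ consecutive {\it blocks}, each a concatenation of $(r-3)q$ words of type ${\bf n}$. There are $R=r(r-3)q$ words, and $2k=Rm$ points. Two blocks are {\it partners} if their indices do not differ by $0$ or $\pm1$ modulo $r$. Each block has $r-3$ partners. We consider the pairings which have, for each $z$ and each pair of partners, exactly $qn_z$ chords at $z$ between these two blocks.

These pairings are connected. Indeed, suppose that a non-empty proper interval $J$ is a union of chords. Since $J$ contains both ends of a chord, it contains a whole block and meets the two adjacent blocks. The complement of $J$ is a cyclic arc and a union of chords, so it too contains a whole block. These two whole blocks are partners, and a chord between them gives a contradiction.

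To count the pairings, we split the visits of each block to $z$ among its partners, and then match the corresponding groups. By Stirling's formula, their number is, as $q\to\infty$,
\[
\prod_z\frac{\big(((r-3)qn_z)!\big)^r}{\big((qn_z)!\big)^{r(r-3)/2}}
=e^{o(k)}\Big(\frac{2k(1-3/r)}{e}\Big)^k\prod_z\Big(\frac{n_z}m\Big)^{Rn_z/2}.
\]
The sum over the words of the product of all lines is at least $(\gamma W({\bf n}))^R$. Translating $x_1$ to the origin costs at most a factor $|\Lambda|$. With \eqref{type}, and the factor $2^k$ in the weight, we obtain
\[
s_k\ge e^{o(k)}\,k!\,\big(4\lambda^2(1-3/r)\big)^k .
\]
This holds along an arithmetic progression, and Lemma~\ref{lem-insert} extends it to all $k$. We now let $r\to\infty$ and $\lambda\uparrow1/\I$.
\end{proof}

\subsection{Condensation.}

\begin{lemma}\label{lem-cond}
There is $\delta>0$ such that, for large $k$, the configurations with at most $\delta k$ chords on every site have total weight at most $k!$. Consequently, there is $c>0$ such that
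\begin{equation}\label{ratio}
s_{k+1}\ge c\,(k+1)\,s_k\qquad\text{for all }k\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-fold}, one diagram contributes at most $2^k\|h\|_2^{2k-1}$ to $\|\Sigma_k[h]\|_1$. There are at most $2^kk!$ diagrams. Hence there is $C_0$ such that $\|\Sigma_k[h]\|_1\le C_0^kk!$ whenever $\|h\|_2\le2\|G_d\|_2$. We apply this to $h=G_d\,(1+(2C_0)^4\ind_{|x|>L})$, with $L$ large enough. It shows that the configurations with at least $k/4$ lines longer than $L$ have total weight at most $2^{-k}k!$.

Consider now a configuration with fewer such lines, and with at most $\delta k$ chords on every site. Partition $\Z^d$ into cubes of side $B=\lceil8dL\rceil$. Under a uniform shift of the partition, a line of length at most $L$ joins two different cubes with probability at most $1/8$. For some shift, therefore, at most $k/2$ lines in all join different cubes.

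Each cube holds at most $\eta k$ chords, where $\eta=\delta B^d$, and we assume $\eta\le1$. Merge the occupied cubes into classes, for as long as this keeps at most $\eta k$ chords in each class. At the end, all classes but one hold more than $\eta k/2$ chords, so there are at most $3/\eta$ of them. The classes colour the points $1,\dots,2k$. The colour changes at most $k/2$ times, each colour is used at most $2\eta k$ times, and the two ends of a chord have the same colour. The number of diagrams which admit such a colouring is at most
\[
2^{2k}\,(3/\eta)^{k/2+1}\,(2\eta k)^k\le\frac3\eta\,\big(C\sqrt\eta\big)^k\,k! .
\]
Each of them has total weight at most $2^k\|G_d\|_2^{2k}$. The first assertion follows if $\eta$ is small.

Since $A_*\ge4$, Proposition~\ref{prop-low} shows that, for large $k$, at least half of $s_k$ comes from configurations with more than $\delta k$ chords on some site. These have $Q\ge\delta^2k^2$. Lemma~\ref{lem-insert} gives \eqref{ratio} for large $k$. We adjust $c$ to cover the other values, all the $s_k$ being positive and finite.
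\end{proof}

\section{On Skeleton Inequalities.}\label{sec-skel}

Let $K[a,b]=\exp\big(-2g\iint_{a<s<t<b}\ind\{X_s=X_t\}\,ds\,dt\big)$. The two-point function of the polymer is
\[
H_\nu(z)=\int_0^\infty e^{-\nu T}\,E\big[K[0,T]\,\ind\{X_T=z\}\big]\,dT .
\]
By \eqref{def-F}, we have $(\nu-F(g))^{-1}\le\|H_\nu\|_1<\infty$ for $\nu>F(g)$.

\begin{proposition}\label{prop-skel}
For $g>0$, $\nu>F(g)$ and $N\ge1$, we have the pointwise bound
\begin{equation}\label{skel}
\Big|(\nu-\Delta)H_\nu-\delta_0-\sum_{k=1}^{N-1}(-g)^k\,\Sigma_k[H_\nu]*H_\nu\Big|\le g^N\,\Sigma_N[H_\nu]*H_\nu .
\end{equation}
\end{proposition}
\begin{proof}
Differentiating $K[a,T]$ in $a$ gives
\[
K[0,T]=1-2g\iint_{0<a<u<T}\ind\{X_a=X_u\}\,K[a,T]\,da\,du .
\]
We use the Markov property at time $a$, and take Laplace transforms. For $\nu>0$, this yields $(\nu-\Delta)H_\nu=\delta_0-U_\nu$, where
\begin{equation}\label{def-U}
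U_\nu(z)=2g\iint_{0<u<T}e^{-\nu T}\,E\big[\ind\{X_u=0\}\,K[0,T]\,\ind\{X_T=z\}\big]\,du\,dT .
\end{equation}
Both sides are analytic for ${\rm Re}\,\nu>F(g)$, so the identity holds there too.

We now expand $K[0,T]$ in \eqref{def-U}. Fix the path, and call $\{0,u\}$ the {\it root}. Let $\PP$ be a Poisson process of chords $\{s,t\}$, $0<s<t<T$, with intensity $2g\ind\{X_s=X_t\}\,ds\,dt$. Then $K[0,T]$ is the probability that $\PP$ is empty. We call $\Gamma\subset\PP$ {\it admissible} if $\Gamma$ and the root form a connected family, and every other chord of $\PP$ crosses a chord of this family. Let $m_j$ be the number of admissible sets of size $j$. We claim that
\begin{equation}\label{bonf}
\Big|\ind\{\PP=\emptyset\}-\sum_{0\le j<r}(-1)^jm_j\Big|\le m_r\qquad\text{for all }r\ge0 .
\end{equation}
If $\PP=\emptyset$, this holds because $m_0=1$ and the other $m_j$ vanish. Otherwise, order $\PP$, and explore a given $\Gamma$ as follows. At the start, only the root is accepted. At each step, we examine the first unexamined chord which crosses an accepted one, and we accept it if it belongs to $\Gamma$. The set $\Gamma$ is admissible exactly when all of $\PP$ gets examined. In that case, changing the membership of the last examined chord does not change the order of examination. The admissible sets are thus matched in pairs whose sizes differ by one. In the alternating sum, only the pairs of sizes $r-1$ and $r$ survive, and this proves \eqref{bonf}.

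Consider a connected family of $k$ chords which contains the root. Let its endpoints be $0=u_1<\dots<u_{2k}$, and set $u_{2k+1}=T$. No chord of $\PP$ encloses $0$. By \eqref{all-none}, a chord of $\PP$ fails to cross the family exactly when it lies in one of the intervals $[u_i,u_{i+1}]$. By Mecke's formula, the mean of $m_{k-1}$, integrated against $2g\ind\{X_u=0\}\,du$, equals
\[
(2g)^k\sum_{\pi\in\C_k}\int_{0=u_1<\dots<u_{2k}<T}\ \prod_{\{i,j\}\in\pi}\ind\{X_{u_i}=X_{u_j}\}\ \prod_{i=1}^{2k}K[u_i,u_{i+1}]\ du_2\cdots du_{2k}.
\]
Multiply by $e^{-\nu T}\ind\{X_T=z\}$, integrate over $T$, and average over the walk. By the Markov property, the result is $g^k\,\Sigma_k[H_\nu]*H_\nu(z)$, which is finite by Lemma~\ref{lem-fold}. Now \eqref{skel} follows from \eqref{bonf} with $r=N-1$.
\end{proof}

Let $H=H_{F(g)}$ be the critical two-point function. The infrared bound \cite[Theorem 4.1]{BHH} states that, for $d\ge5$ and $g$ small enough,
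\begin{equation}\label{IR}
H(x)\le2G_d(x)\qquad\text{for all }x\in\Z^d .
\end{equation}
For $\Pi\in l^1$, we write $\overline\Pi=\sum_x\Pi(x)$ and $\Pi^\circ=\Pi-\overline\Pi\,\delta_0$. We set
\[
P_N=\sum_{k=1}^{N-1}(-g)^k\,\Sigma_k[H],\qquad\epsilon_N=g^N\|\Sigma_N[H]\|_1 .
\]
First, sum \eqref{skel} over $\Z^d$, divide by $\|H_\nu\|_1$, and let $\nu\downarrow F(g)$. Second, let $\nu\downarrow F(g)$ in \eqref{skel} itself. By monotone convergence, \eqref{IR} and Lemma~\ref{lem-fold}, we obtain
\begin{equation}\label{crit}
|F(g)-\overline{P_N}|\le\epsilon_N,\qquad
\|-\Delta H-\delta_0-P_N^\circ*H\|_2\le2\epsilon_N\|H\|_2 .
\end{equation}

\section{Renormalizing the Propagator.}\label{sec-ren}

We now solve the equations obtained from \eqref{crit} by neglecting $\epsilon_N$. Let $\X$ and $\Y$ be the Banach spaces of complex functions on $\Z^d$, invariant under permutations and sign changes of the coordinates, with norms
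\[
\|f\|_\X=\sup_x\frac{|f(x)|}{G_d(x)},\qquad\|\Pi\|_\Y=\sum_x\bra{x}^{d-2}|\Pi(x)| .
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-dec}
There is a holomorphic map $\G$, from a ball around $0$ in $\Y$ to $\X$, with the following properties.
\begin{itemize}
\item[(i)] $\G(0)=G_d$, and $\|\G(\Pi)-\G(\Pi')\|_\X\le C\|(\Pi-\Pi')^\circ\|_\Y$.
\item[(ii)] The function $f=\G(\Pi)$ solves $-\Delta f=\delta_0+\Pi^\circ*f$.
\item[(iii)] If $u,w\in l^2$ and $-\Delta u=\delta_0+\Pi^\circ*u+w$, then $u=\G(\Pi)+\G(\Pi)*w$.
\end{itemize}
\end{lemma}

In what follows, $t$ is a complex variable which stands for $-g$. The exact radius in the next lemma is what lets Cauchy's estimates keep the sharp constant.

\begin{lemma}\label{lem-fix}
Fix $0<\kappa<e/A_*$. There are $\theta,t_0,C>0$ such that the following holds for all $n\ge1$, with $r_n=\min(t_0,\kappa/n)$.
\begin{itemize}
\item[(i)] If $h\ge0$ is even, $\|h-G_d\|_2\le\theta$ and $|t|\le r_n$, then
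\[
\sigma_n(h)\le C(n/\kappa)^n,\qquad\sum_{k=2}^nk^d\,|t|^k\,\sigma_k(h)\le C|t|^2 .
\]
\item[(ii)] For $|t|\le r_n$, the system
\begin{equation}\label{system}
\Pi_n=\sum_{k=1}^nt^k\,\Sigma_k[f_n],\qquad f_n=\G(\Pi_n)
\end{equation}
has a solution, continuous in $t$ and holomorphic in the open disc, with $\|\Pi_n\|_\Y\le C|t|$ and $\|f_n-G_d\|_\X\le C|t|^2$.
\item[(iii)] For $1\le j\le n$, the Taylor series of $(\Pi_n,f_n)$ and $(\Pi_j,f_j)$ agree up to order $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $A_*<A<e/\kappa$, and let $\theta$ be given by Proposition~\ref{prop-up}. With $q=A\kappa/e<1$, Stirling's formula gives $\sigma_k(h)\le Ckq^k(k/\kappa)^k$. Since $k|t|\le\kappa$ for $k\le n$, (i) follows.

Let $\theta'=\theta/\|G_d\|_2$ and $h=(1+\theta')G_d$. If $f$ and $f'$ lie in the closed ball of radius $\theta'$ around $G_d$ in $\X$, then pointwise
\[
|\Sigma_k[f]|\le\Sigma_k[h],\qquad|\Sigma_k[f]-\Sigma_k[f']|\le2k\,\|f-f'\|_\X\,\Sigma_k[h].
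\]
Moreover, $\|\Sigma_k[h]\|_\Y\le Ck^{d-2}\sigma_k(h)$ by \eqref{moment}, and $\Sigma_1[f]^\circ=0$. We use (i) and Lemma~\ref{lem-dec}. For small $t_0$, the map $f\mapsto\G(\sum_{k\le n}t^k\Sigma_k[f])$ is defined on this ball, takes its values within $C|t|^2$ of $G_d$, and has Lipschitz constant at most $C|t|^2\le1/2$. Its iterates converge uniformly in $t$, and this proves (ii). The sums truncated at $n$ and at $j$ differ by $O(|t|^{j+1})$. The same is then true of the fixed points, which gives (iii).
\end{proof}

Writing $[t^k]$ for the $k$-th Taylor coefficient, we {\it define}
\[
a_k=[t^k]\ \overline{\Pi_n}\qquad\text{for any }n\ge k .
\]
These numbers are real, and they do not depend on $\kappa$. For instance, $a_1=2G_d(0)$ and $a_2=4\sum_xG_d(x)^3$.

\section{Proof of Theorem~\ref{th-main}.}\label{sec-proof}

\subsection{Asymptotics of the Coefficients.}

Section~\ref{sec-growth} gives $(s_k/k!)^{1/k}\to A_*$. To obtain Proposition~\ref{prop-main} and \eqref{main-1}, it remains to prove \eqref{a-s}.

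Let $\Sigma_k'[f]$ be the derivative of $\Sigma_k$ at $f$. It maps $l^\infty$ to $l^1$, with norm at most $\sigma_k(|f|)$. We define an operator on $l^1$ by
\[
D_n(t)\,v=\sum_{k=1}^nt^k\,\Sigma_k'[f_n]\,\big(f_n*v^\circ*f_n\big).
\]
We have $\|f_n*v^\circ*f_n\|_\infty\le2\|f_n\|_2^2\|v\|_1$. By Lemma~\ref{lem-fix}, $\|D_n(t)\|\le C|t|$ for $|t|\le r_n$.

Fix $\eta\in(0,1/4]$, to be chosen below. For large $N$, let $n=\lceil(1-\eta)N\rceil$, so that $2n+2>N$. The difference $v=\Pi_N-\Pi_n$ is $O(t^{n+1})$ as $t\to0$. By Lemma~\ref{lem-dec}(iii), $f_N-f_n=f_n*v^\circ*f_N$. Subtracting the two systems \eqref{system}, we get
\[
v=D_nv+\sum_{k=n+1}^Nt^k\,\Sigma_k[f_n]+O(t^{2n+2}).
\]
We solve for $v$, and take the coefficient of $t^N$. This gives
\begin{equation}\label{a-split}
a_N=[t^N]\,\overline{\Pi_n}+\sum_{j=0}^{N-n-1}b_j,\qquad\text{with}\quad
b_j=[t^j]\ \overline{(1-D_n)^{-1}\,\Sigma_{N-j}[f_n]} .
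\end{equation}
The first term of the sum is $b_0=s_N$.

Let $1\le j\le\eta N$. By Lemma~\ref{lem-fix}(iii), $b_j$ does not change if we replace $D_n$ and $f_n$ by $D_j$ and $f_j$. We use Lemma~\ref{lem-fix} with $\kappa=1/A_*$, on the disc $|t|\le\min(r_j,N^{-1/2})$. There, $\|D_j\|\le1/2$ for large $N$, and $|f_j|\le(1+C/N)G_d$. Hence
\[
\|\Sigma_{N-j}[f_j]\|_1\le(1+C/N)^{2N}s_{N-j}\le C's_{N-j}.
\]
By \eqref{ratio}, $s_{N-j}\le(2/(cN))^js_N$. Cauchy's estimate now gives
\[
|b_j|\le C\,s_N\Big(\frac{C_1\max(j,\sqrt N)}N\Big)^j ,
\]
where $C_1$ does not depend on $\eta$. We choose $\eta\le1/(2C_1)$. Then $\sum_{j\ge1}|b_j|=O(N^{-1/2})\,s_N$.

For the remaining term of \eqref{a-split}, we use Lemma~\ref{lem-fix} with $(1-\eta)e/A_*<\kappa<e/A_*$. For large $N$, Cauchy's estimate bounds this term by $C(n/\kappa)^N$. This is exponentially smaller than $s_N=(A_*N/e)^Ne^{o(N)}$, and \eqref{a-s} follows.\qed

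\subsection{The Remainder.}

We first note that
\begin{equation}\label{H-close}
\|H-G_d\|_2\longrightarrow0\qquad\text{as }g\downarrow0 .
\end{equation}
Indeed, \eqref{crit} with $N=1$, and Lemma~\ref{lem-dec}(iii) with $\Pi=0$, give $\|H-G_d\|_\infty\le Cg$. Then \eqref{H-close} follows from \eqref{IR} by dominated convergence.

Fix $A>A_*$, and apply Lemma~\ref{lem-fix} with $e/A<\kappa<e/A_*$. Below, $g$ is small, and the constants depend neither on $g$ nor on $N$. For $N=1$, \eqref{main-2} follows from $|F(g)|\le2gG_d(0)$. We assume $N\ge2$, and distinguish two cases.

\medskip
\noindent\underline{Case (i): $gN\le e/A$.} For small $g$, we have $g/r_N\le e/(A\kappa)<1$. Let $\Pi$ and $f$ be the values of $\Pi_{N-1}$ and $f_{N-1}$ at $t=-g$. By Cauchy's estimates on the disc of radius $r_N$,
\begin{equation}\label{rem-1}
\Big|\overline\Pi-\sum_{k=1}^{N-1}a_k(-g)^k\Big|\le C(g/r_N)^N\le C'(gN/\kappa)^N .
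\end{equation}
We now compare $\Pi$ with $P_N$. By \eqref{crit}, we have $-\Delta H=\delta_0+\Pi^\circ*H+w$, with $\|w\|_2\le C(\|P_N-\Pi\|_1+\epsilon_N)$. Lemma~\ref{lem-dec}(iii) gives
\[
\|H-f\|_\infty\le\|f\|_2\|w\|_2\le C\big(\|P_N-\Pi\|_1+\epsilon_N\big).
\]
By \eqref{H-close}, the function $h=\max(H,|f|)$ satisfies $\|h-G_d\|_2\le\theta$ for small $g$. Thus \eqref{lip} and Lemma~\ref{lem-fix}(i) give
\[
\|P_N-\Pi\|_1\le Cg\,\|H-f\|_\infty,\qquad\epsilon_N\le C(gN/\kappa)^N .
\]
For small $g$, these bounds imply $\|P_N-\Pi\|_1\le\epsilon_N$. By \eqref{crit}, $|F(g)-\overline\Pi|\le2\epsilon_N$. Together with \eqref{rem-1}, this yields
\[
|E_N(g)|\le C(gN/\kappa)^N\le C(AgN/e)^N\le CA^NN!\,g^N .
\]

\noindent\underline{Case (ii): $gN>e/A$.} The sequence $c_k=A^kk!\,g^k$ is log-convex, with $c_0=1$ and $c_N\ge(AgN/e)^N\ge1$. Hence $c_k\le c_N$ for $k\le N$. By \eqref{main-1}, $|a_k|g^k\le Cq^kc_k$ for some $q<1$. Since $F$ is bounded near $0$, we get $|E_N(g)|\le Cc_N$. This completes the proof of \eqref{main-2}.\qed

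\subsection{Proof of Corollary~\ref{cor-main}.}

For the upper bound, take $N=\lfloor1/(A_*g)\rfloor$. Apply \eqref{main-2} at $N$ and $N+1$, use Stirling's formula, and let $A\downarrow A_*$.

For the lower bound, fix $0<A<A_*$. There is $N_0$ such that, for $N\ge N_0$,
\[
|E_N(g)|+|E_{N+1}(g)|\ge a_Ng^N\ge N!\,(Ag)^N\ge e^{-1/(Ag)} .
\]
For each $N<N_0$, $E_N(g)$ is asymptotic to the first non-zero omitted term, so it decays only like a power of $g$. We conclude by letting $A\uparrow A_*$.\qed

\section{Appendix.}

\subsection{Proof of Lemma~\ref{lem-dec}.}

The argument is adapted from \cite{BHK}, where pointwise decay of $\Pi$ is assumed in place of a moment. For $y\ne0$, let $T_y(z)$ be the average of $G_d(z-y')-G_d(z)$ over the images $y'$ of $y$ under permutations and sign changes of the coordinates. For $\Pi\in\Y$, we have $G_d*\Pi^\circ=\sum_{y\ne0}\Pi(y)T_y$. We claim that
\begin{equation}\label{Ty}
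|T_y|*G_d(x)\le C\bra{y}^{d-2}\,G_d(x).
\end{equation}
If $|x|\le4|y|$, it is enough to bound the left hand side by $2\|G_d\|_2^2$. For the other case, we use the expansion of Uchiyama \cite{U}:
\[
G_d(z)=\alpha|z|^{2-d}+\beta(z/|z|)\,|z|^{-d}+O(|z|^{-d-2}),
\]
where $\alpha$ is a constant and $\beta$ is smooth. Expand $|z-y'|^{2-d}$ around $z$. The first order term averages to zero by symmetry. The second order term averages to a multiple of the Laplacian of $|z|^{2-d}$, which vanishes. Consequently,
\[
|T_y(z)|\le C|y|^3|z|^{-d-1}\qquad\text{for }|z|>2|y| ,
\]
and so $\|T_y\|_1\le C|y|^2$. Now let $|x|>4|y|$, and consider $\sum_z|T_y(z)|G_d(x-z)$. The terms with $|x-z|\ge|x|/2$ contribute at most $C|y|^2|x|^{2-d}$. The others contribute at most $C|y|^3|x|^{-d-1}|x|^2$. Since $d-2\ge2$, \eqref{Ty} follows.

By \eqref{Ty}, the operator $V_\Pi f=(G_d*\Pi^\circ)*f$ acts on $\X$ with norm at most $C\|\Pi^\circ\|_\Y$. For small $\Pi$, we set $\G(\Pi)=(1-V_\Pi)^{-1}G_d$. This map is holomorphic and satisfies (i). Applying $-\Delta$ to $f=G_d+V_\Pi f$ gives (ii). For (iii), let $\omega$ be the Fourier symbol of $u\mapsto-\Delta u-\Pi^\circ*u$. Then $\omega\hat f=1$ and $\omega\hat u=1+\hat w$ almost everywhere, so that $\hat u=\hat f+\hat f\hat w$.\qed

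\subsection{Proof of \eqref{tail}.}

This is standard, and it is used only to interpret $\I$. Let $\Lambda\ni0$ be finite, and let $h>0$ on $\Lambda$. The variable $\bra{h,l_\infty}$ is the lifetime of an irreducible killed Markov chain on $\Lambda$, whose Green's matrix is $G_d(x-y)h(y)$. Its tail therefore decays at the exponential rate $1/\lambda(h)$, where $\lambda(h)$ is the top eigenvalue of $h(x)^{1/2}G_d(x-y)h(y)^{1/2}$.

If $\|h\|_2=1$, then $\bra{h,l_\infty}\le\|\ind_\Lambda l_\infty\|_2$. Conversely, for any $\epsilon>0$, this norm is at most $1+\epsilon$ times the maximum of $\bra{h,l_\infty}$ over a finite set of such $h$. The inner limit in \eqref{tail} is thus $-1/\sup_h\lambda(h)$. By H\"older's inequality, $\lambda(h)\le1/\I$. The choice $h=v^{2/3}$, made in the proof of Proposition~\ref{prop-low}, shows that the supremum tends to $1/\I$ as $\Lambda\nearrow\Z^d$.\qed

\end{document}
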